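\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Er}{E_{\mathrm{rad}}}
\newcommand{\EK}{E_{\mathrm K}}

\begin{document}

\title{The speed of a single vortex ring beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the speed of a thin vortex ring in the axisymmetric Euler equations without swirl, uniformly in time. For nonnegative vorticity of nearly maximal energy, with no localization assumption, we prove that the speed lies, up to a small error, between Saffman's energy--impulse value and the same value increased by the energy deficit of the datum in its rearrangement class.

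For radially decreasing cores the deficit is negligible, and the Kelvin--Hicks formula holds for all time with its constant term and an error $O(\e^2|\log\e|)$. In general, we find the exact interval of speeds compatible with given circulation, impulse and energy and a given bound on the relative vorticity. These results sharpen a theorem of Guo, Jeong and Zhao, which gives the speed up to $O(1)$, and answer in the negative their question whether the three invariants determine the $O(1)$ term.
\end{abstract}

\maketitle

\section{Introduction}

The Kelvin--Hicks formula, in the form given by Fraenkel \cite{Fr70} and Saffman \cite{Saf}, predicts that a vortex ring of circulation $\mu$, radius $r_0$ and thickness $\e\ll r_0$ translates with speed
\begin{equation}\label{eq:KH}
\frac{\mu}{4\pi r_0}\Big(\log\frac{8r_0}{\e}-\frac12+I(f)\Big),\qquad
I(f):=\iint_{\R^2\times\R^2}\log\frac1{|y-y'|}\,f(y)f(y')\,dy\,dy'.
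\end{equation}
Here $f$ is the profile of the core, rescaled to unit size and unit mass. The uniform disc has $I(f)=\frac14$, which gives Kelvin's constant $-\frac14$.

For the initial value problem, Guo, Jeong and Zhao \cite{GJZ} recently justified the logarithmic term of \eqref{eq:KH} for all time. Their data need only have the circulation, impulse and energy of a thin ring, relative vorticity $O(\e^{-2})$, and a finite axial moment. Their error in the speed is $O(1)$, which is the size of the remaining terms of \eqref{eq:KH}. They ask in \cite[Section 4, Problem 1]{GJZ} whether this error can be refined, and whether the bounded correction is a function of the three invariants. We obtain the following answers.
\begin{enumerate}
\item \textbf{A speed law.} Up to $O(|\log\e|^{-1})$, the speed is at every time an explicit function of the invariants and of the impulse that remains near the ring. No axial moment is needed.
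\item \textbf{The full formula.} For radially decreasing cores, \eqref{eq:KH} holds for all time with error $O(\e^2|\log\e|)$.
\item \textbf{The range of speeds.} The three invariants do not determine the correction. The possible speeds fill an explicit interval.
\end{enumerate}

\subsection{Axisymmetric Euler equation}
Let $\HH=\{x=(r,z):r>0\}$. An axisymmetric flow without swirl is described by its angular vorticity $w$, which solves
\begin{equation}\label{eq:euler}
\partial_tw+\nabla\cdot(uw)=0,\qquad u=\frac1r(-\partial_z\psi,\partial_r\psi),\qquad
\psi(x)=\psi_w(x):=\int_\HH G(x,x')w(x')\,dx',
\end{equation}
where
\[
G(x,x')=\frac{\sqrt{rr'}}{2\pi}F(\sigma),\qquad \sigma=\frac{|x-x'|^2}{rr'},\qquad
F(\sigma)=\int_0^\pi\frac{\cos a\,da}{(\sigma+2-2\cos a)^{1/2}}.
\]
With the conventions of \cite{GJZ}, the circulation, impulse and energy are
\[
M_0=\int w\,dx,\qquad M_2=\int r^2w\,dx,\qquad E=\int\psi w\,dx .
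\]
The quadratic form $E$ is a multiple of the kinetic energy, so it is nonnegative also on signed functions.

We call $w_0\not\equiv0$ \emph{admissible} if $w_0\ge0$, $w_0,\,w_0/r\in L^\infty$ and $(1+r^2)w_0\in L^1$. We use the following standard facts; see \cite{UY,Dan,FS} and \cite[Remark 1.2]{GJZ}. An admissible datum generates a unique solution for $t\in\R$, admissible at each time. Its velocity is bounded and continuous. The flow preserves $d\nu:=r\,dx$ and transports $w/r$, and $M_0,M_2,E$ are conserved.

Put $R=(M_2/M_0)^{1/2}$. The solution $R^2M_0^{-1}w(Rx,R^2M_0^{-1}t)$ has $M_0=M_2=1$, and we call such functions \emph{normalized}. This scaling divides the energy by $M_0^{3/2}M_2^{1/2}$ and speeds by $M_0/R$, and it multiplies the values of $w/r$ by $R^3/M_0$.

\subsection{Main results}
Let $E_*$ be the supremum of $E(\tilde w)$ over all $\tilde w\ge0$ such that $M_2(\tilde w)=M_2(w)$ and $\tilde w/r$ is equimeasurable with $w/r$ with respect to $\nu$. The two quantities
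\begin{equation}\label{eq:VD}
V:=\frac{E}{2M_2}+\frac{3M_0^{3/2}}{8\pi M_2^{1/2}},\qquad D:=\frac{E_*-E}{M_2}\ge0
\end{equation}
are conserved and scale like speeds. The first is Saffman's expression \cite{Saf} for the speed of a thin ring. We call the second the \emph{deficit}. Throughout, $L:=|\log\e|$, and $\phi$ is a fixed smooth odd function with $0\le\phi'\le1$, $\phi'=1$ on $[-1,1]$ and $\phi'=0$ outside $[-2,2]$.

\begin{theorem}\label{thm:main}
There are universal constants $\delta_0,C>0$ with the following property. Let $0<\e<1$ and $L^{-1}\le\delta\le\delta_0$, and let $w_0$ be admissible and normalized, with
\begin{equation}\label{eq:H}
0\le\frac{w_0}{r}\le\frac1{\pi\e^2},\qquad E\ge(1-\delta)\frac{L}{2\pi}.
\end{equation}
Then there are points $x_*(t)=(r_*(t),z_*(t))$ and a function $Z\in C^1(\R)$ such that, for all $t\in\R$:
\begin{itemize}
\item[\textup{(a)}] $|x_*(t)-(1,Z(t))|\le C\delta$, and for $1<K\le\e^{-1}$,
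\[
\int_{|x-x_*(t)|\ge K\e}(1+r^2)w(x,t)\,dx\le\frac{C\delta L}{\log K}.
\]
\item[\textup{(b)}] With $P(t):=\int\phi'(z-Z(t))\,r^2w(x,t)\,dx$,
\[
\Big|\dot Z(t)-\frac{E}{2P(t)}-\frac3{8\pi}\Big|\le C\delta^2L .
\]
\item[\textup{(c)}] $D\le C\delta L$ and
\[
V-C\delta^2L\le\dot Z(t)\le V+D+C\delta^2L.
\]
\end{itemize}
\end{theorem}

The hypotheses (i)--(iv) of \cite[Theorem 1.1]{GJZ} correspond to $\delta=O(L^{-1})$. In their variables we obtain the following.

\begin{corollary}\label{cor:GJZ}
Given $r_0,\mu,c_0>0$, there are $\e_0,C>0$ such that the following holds for $\e\le\e_0$. Let $w_0$ be admissible with
\[
\frac{w_0}{r}\le\frac{c_0}{\e^{2}},\qquad |M_0-\mu|+|M_2-r_0^2\mu|\le\frac{c_0}{L},\qquad
\Big|E-\frac{r_0\mu^2}{2\pi}L\Big|\le c_0.
\]
Then $|V-\frac{\mu L}{4\pi r_0}|+D\le C$. There are points $x_*(t)$ with
\[
|r_*(t)-r_0|+\int_{|x-x_*(t)|\ge\sqrt\e}(1+r^2)w(x,t)\,dx\le \frac CL,
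\]
and for all real $s<t$,
\begin{equation}\label{eq:track}
-\frac CL(1+t-s)\le z_*(t)-z_*(s)-V(t-s)\le D(t-s)+\frac CL(1+t-s).
\end{equation}
\end{corollary}

\begin{remark}
Under the same hypotheses and the additional one $A_0:=\int\langle z\rangle r^2w_0<\infty$, the conclusion in \cite{GJZ} is $|z_*(t)-\frac{\mu}{4\pi r_0}Lt|\le C(1+A_0+|t|)$. This follows from \eqref{eq:track}, because $|z_*(0)|\le C(1+A_0)$. Theorem \ref{thm:main} also allows much lower energies. It gives $\dot Z=\frac L{4\pi}(1+O(\delta))$ for every small $\delta$, so the leading-order law holds for all time whenever $E=(1+o(1))\frac{L}{2\pi}$.
\end{remark}

When the deficit is small and the support has small volume, the error is far below $L^{-1}$. For normalized $w$, let $\Xi=\Xi_w$ be the radially nonincreasing function on $\R^2$ with $|\{\Xi>s\}|=\nu(\{w/r>s\})$ for all $s>0$. Define the conserved quantity
\[
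\Er=\Er(w):=\frac1{2\pi}\big(I(\Xi)+\log8-2\big).
\]

\begin{theorem}\label{thm:radial}
Given $A\ge1$, there are $\e_0,C>0$ such that the following holds for $\e\le\e_0$. Let $w_0$ be admissible and normalized, with
\begin{equation}\label{eq:HA}
0\le\frac{w_0}{r}\le\frac1{\pi\e^2},\qquad \nu(\{w_0>0\})\le A\e^2,\qquad E\ge\Er-A.
\end{equation}
Put $\Delta:=|\Er-E|+\e^2L$. Then \eqref{eq:H} holds with some $\delta\le C/L$, we have $|E_*-\Er|\le C\e^2L$, and
\[
|\dot Z(t)-V|\le C\Delta\qquad\text{for all }t\in\R.
\]
Moreover, there are points $q(t)$ such that
\[
\|w(\cdot,t)-\Xi(\cdot-q(t))\|_{L^1}\le C\Delta^{1/2},\qquad |q(t)-(1,Z(t))|\le C\big(\e\Delta^{1/2}+\Delta/L\big).
\]
\end{theorem}

\begin{corollary}\label{cor:KH}
Let $f\ge0$ be bounded, compactly supported and radially nonincreasing, with $\int f=1$, and let
\[
w_0(x)=\frac{\mu}{\e^2}\,\frac r{r_0}\,f\Big(\frac{x-(r_0,0)}{\e}\Big).
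\]
For small $\e$ there is $Z\in C^1(\R)$ such that, uniformly in $t\in\R$,
\begin{gather*}
\dot Z(t)=\frac{\mu}{4\pi r_0}\Big(\log\frac{8r_0}{\e}-\frac12+I(f)\Big)+O(\e^2|\log\e|),\\
\|w(\cdot,t)-w_0(\cdot-Z(t)\mathbf e_z)\|_{L^1}=O(\e|\log\e|^{1/2}).
\end{gather*}
The constants depend only on $f,\mu,r_0$.
\end{corollary}

The error in the speed has the same order as the next term in the classical expansion for steady rings \cite{Fr72}.

Our last theorem shows that the interval in Theorem \ref{thm:main}(c) cannot be shortened. Let
\[
\EK(a):=\frac1{2\pi}\Big(\log\frac8a-\frac74\Big).
\]
This is the value of $\Er$ for a normalized patch with $w/r\in\{0,1/(\pi a^2)\}$.

\begin{theorem}\label{thm:range}
Given $A\ge1$, there are $\e_0,C>0$ such that the following holds for $\e\le\e_0$. Let $L^{-1}\le D_0\le A$, $E_0:=\EK(\e)-D_0$ and $V_0:=\frac{E_0}2+\frac3{8\pi}$. Let $\mathcal A$ be the set of admissible data with
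\[
M_0=M_2=1,\qquad E=E_0,\qquad w_0/r\le1/(\pi\e^2).
\]
\begin{itemize}
\item[\textup{(a)}] Every $w_0\in\mathcal A$ satisfies $V_0-C/L\le\dot Z(t)\le V_0+D_0+C/L$ for all $t\in\R$.
\item[\textup{(b)}] For each $\tau\in[0,D_0]$ there is a compactly supported $w_0\in\mathcal A$ with $|D-\tau|\le C/L$ and
\[
|\dot Z(t)-V_0-\tau|\le C/L\qquad\text{for all }t\ge0.
\]
\end{itemize}
\end{theorem}

Thus two solutions which satisfy all the hypotheses of \cite[Theorem 1.1]{GJZ} and have identical $(M_0,M_2,E)$ can keep speeds that differ by an amount of order one forever. The examples carry part of their impulse far from the core. For a single blob with a fixed non-radial profile we obtain only the interval; see Section \ref{sec:open}.

\subsection{Ideas of the proof}\leavevmode

\smallskip\noindent\textbf{Locating the ring.} The classical identity of Helmholtz and Lamb used in \cite{Saf} concerns the moment $\int r^2zw$. The argument of \cite{GJZ} uses instead $\int r^2\langle z-\frac{L}{4\pi}t\rangle w$. We keep the weight $r^2$ and the symmetrization from \cite{GJZ}. However, as in the modulation theory of solitons, we define $Z(t)$ by an orthogonality condition, $\int\varphi(r,z-Z)w=0$, with $|\varphi|\le C r^2$. Distant vorticity then has bounded influence, and we get an equation for $\dot Z$.

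For $\varphi=r^2\phi(z)$ this equation contains a term of order one that measures the anisotropy of the core, over which we have no control. We remove it by changing $\varphi$ near the core so that the vector field $r^{-1}(\partial_z\varphi,-\partial_r\varphi)$ is conformal at the centre. The singular part of the kernel then integrates to a constant for every shape of the core. This produces the term $3/(8\pi)$.

\smallskip\noindent\textbf{Lost impulse costs energy.} The upper bound on the speed comes from a volume-preserving map which pushes the distant vorticity towards the axis and enlarges the ring. It converts the impulse $1-P$ into energy, so $1-P$ is controlled by the deficit. For Theorem \ref{thm:radial} we also move the tail into the core and apply the stability estimate of Yan and Yao \cite{YY}. The errors of order $\e$ are odd under reflection through the centre, and they nearly cancel.

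\smallskip\noindent\textbf{Keeping impulse away.} For Theorem \ref{thm:range} we add a weak ring of large radius far behind the main one. We prove that the impulse ahead of a moving plane is almost nonincreasing. The danger is that small fast rings near the axis might carry impulse forward. An energy bootstrap shows that there is too little vorticity outside the core to form them.

\subsection{Literature on vortex rings}

\subsubsection{Steady and viscous rings}
Formula \eqref{eq:KH} for steady rings goes back to Fraenkel \cite{Fr70,Fr72}. The maximization problem defining $E_*$ is due to Kelvin and Benjamin \cite{Ben}. Abe and Woo \cite{AW} recently obtained the formula, with its constant, for a family of steady energy--Casimir maximizers. Orbital stability of thin steady rings, modulo translations, is proved in \cite{CLQZZ}. For viscous rings issuing from a circular filament, Gallay and \v Sver\'ak \cite{GS} justify the Kelvin--Saffman speed on long finite time intervals.

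\subsubsection{General concentrated data}
Concentration by energy methods is due, for rings, to Benedetto, Caglioti and Marchioro \cite{BCM} and to Jerrard; see \cite[Proposition 2.5]{GJZ}. These works and \cite{BuCM} locate the ring for times of order $L^{-1}$. The closest work to ours is \cite{GJZ}, and Lemma \ref{lem:conc} below adapts its Theorem 2.4.

\subsubsection{Related stability arguments}
Nearly radial planar vortices are controlled for all time by rearrangement deficits in \cite{CJY,CW}, and \cite{CW} includes a logarithmic tail estimate. The device of moving distant mass into the core appears in \cite{YY}. Section \ref{sec:range} follows the monotonicity strategy used for solitons by Martel, Merle and Tsai \cite{MMT}. Abe, Jeong and Yao \cite{AJY} control the exchange of impulse between separating Lamb dipoles by a Lagrangian bootstrap.

\subsection{Notation}
Integrals are over $\HH$ unless stated otherwise, and $B(x,\rho)$ is a disc. We write $w'=w(x')$ and
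\[
d=|x-x'|,\quad d_+=\big((r+r')^2+(z-z')^2\big)^{1/2},\quad
\|g\|_*=\int(1+r^2)|g|,\quad \lambda(s)=\log_+\frac{\min\{s,1\}}{\e}.
\]
Note that $0\le\lambda\le L$. The constants $c,C>0$ are universal in Section \ref{sec:speed}. In Sections \ref{sec:radial} and \ref{sec:range} they may depend on $A$, and $\e$ is small in terms of $A$.

\subsection{Organization of the paper}
Section \ref{sec:speed} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:GJZ}. Section \ref{sec:radial} treats nearly radial cores, and Section \ref{sec:range} proves Theorem \ref{thm:range}. Section \ref{sec:open} records what remains open. Two kernel lemmas are proved in the appendix.

\section{Concentration and speed}\label{sec:speed}

\subsection{Preliminaries}
We have $F>0$ and $F'<0$, and the following expansions hold \cite[Section 2]{FS}:
\begin{equation}\label{eq:F}
\begin{aligned}
F(\sigma)&=\log\frac8{\sqrt\sigma}-2+O\Big(\sigma\log\frac1\sigma\Big),& -2\sigma F'(\sigma)&=1+O\Big(\sigma\log\frac1\sigma\Big)&&(\sigma\to0),\\
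F(\sigma)&\sim\frac\pi2\sigma^{-3/2},& -2\sigma F'(\sigma)&\sim\frac{3\pi}2\sigma^{-3/2}&&(\sigma\to\infty).
\end{aligned}
\end{equation}
Define the symmetric kernel $N(x,x'):=-\pi^{-1}\sqrt{rr'}\,\sigma F'(\sigma)$.

\begin{lemma}\label{lem:kernel}
We have
\begin{gather}
\nabla_xG=\frac{G+N}{2r}\,\mathbf e_r-N\,\frac{x-x'}{d^2},\label{eq:grad}\\
0<N\le C\min\big\{G,\ \sqrt{rr'},\ (rr')^2d_+^{-3}\big\},\qquad G\le C(rr')^2d_+^{-5/2}d^{-1/2},\label{eq:NG}\\
\sqrt{rr'}\Big(\log\frac{\sqrt{rr'}}d-C\Big)\le2\pi G\le\sqrt{rr'}\Big(\log_+\frac1d+C\Big)+rr'.\label{eq:Glog}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:pot}
Let $L\ge1$, $0\le g\le r/(\pi\e^2)$, $m=M_0(g)$ and $p=M_2(g)$. Then
\begin{align}
\psi_g&\le C(1+r^2)(L\|g\|_*+\e^2),\label{eq:psi1}\\
E(g)&\le C\big(Lm^{3/2}p^{1/2}+mp+\e^2\|g\|_*\big),\label{eq:Eg}\\
\psi_g&\le C(1+m/\e)\,r^2.\label{eq:axis}
\end{align}
If $g$ is normalized, then also
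\begin{equation}\label{eq:psi2}
2\pi\psi_g(x)\le\sqrt r\int\sqrt{r'}\,(L-\lambda(d))\,g'\,dx'+C(1+r^2).
\end{equation}
\end{lemma}

The proofs are in the appendix. Next we record the localized virial identity. For a function $\varphi$ on $\HH$, set
\begin{equation}\label{eq:k}
\theta:=\frac{\partial_z\varphi}{r^2},\qquad v:=\frac1r(\partial_z\varphi,-\partial_r\varphi),\qquad
k(x,x'):=\theta(x)-\frac{(v(x)-v(x'))\cdot(x-x')}{d^2}.
\end{equation}

\begin{lemma}\label{lem:virial}
Let $\varphi=r^2\Theta(z)+\varphi_1$, where $\Theta$ is smooth, $\Theta,\Theta',\Theta''$ are bounded, and $\varphi_1\in C_c^\infty(\HH)$. For a solution with admissible datum, $\Phi(t,y):=\int\varphi(r,z-y)w(x,t)\,dx$ is $C^1$ on $\R^2$, and
\begin{equation}\label{eq:virial}
\partial_y\Phi(t,0)=-\int\theta r^2w,\qquad
\partial_t\Phi(t,0)=\frac12\int\theta\psi w+\frac12\iint Nk\,ww'.
\end{equation}
\end{lemma}

\begin{proof}
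If $X$ is the flow, then $\Phi(t,y)=\int\varphi(X(x,t)-y\mathbf e_z)w_0\,dx$. Since $u$ is bounded and continuous and $|\nabla\varphi|\le C(1+r^2)$, dominated convergence shows that $\Phi\in C^1$, with
\[
\partial_t\Phi(t,0)=\int u\cdot\nabla\varphi\,w=\int v\cdot\nabla\psi\,w .
\]
Insert \eqref{eq:grad} and symmetrize its last term in $(x,x')$. The integral of that term converges absolutely, because $|v|N/d\le C(1+r)\sqrt{rr'}/d$, $w\in L^\infty$ and $\|w\|_*<\infty$.
\end{proof}

\subsection{Concentration}
From now on $\delta_0$ is small, so $L\ge\delta_0^{-1}$ is large. We use $\sqrt\e\le CL^{-2}\le C\delta^2$ without comment. We also use
\begin{equation}\label{eq:elem}
\sqrt r\le\frac{3+r^2}{4}-\frac{(r-1)^2}4,\qquad 1+r^2\le C\big(\sqrt r+(r-1)^2\big).
\end{equation}

\begin{lemma}\label{lem:conc}
If $w$ is normalized and $0\le w\le r/(\pi\e^2)$, then $2\pi E\le L+C$. If $w$ satisfies all of \eqref{eq:H}, then there is $x_*=(r_*,z_*)$ such that
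\begin{gather}
\int(1+r^2)\lambda(|x-x_*|)\,w\le C\delta L,\qquad |r_*-1|\le C\delta,\qquad\int\sqrt r\,w\ge1-C\delta,\label{eq:conc}\\
\int\min\{|x-x_*|,1\}\,\psi w\le C\delta^2L.\label{eq:outer}
\end{gather}
\end{lemma}

\begin{proof}
Let $J=\int\sqrt r\,w$. By \eqref{eq:elem}, $J\le1-\frac14\int(r-1)^2w\le1$. By \eqref{eq:psi2},
\[
2\pi E\le LJ^2-\iint\sqrt{rr'}\,\lambda(d)\,ww'+C.
\]
This proves the first claim. Under \eqref{eq:H}, and since $\delta L\ge1$, it also gives
\[
1-J\le C\delta,\qquad\int(r-1)^2w\le C\delta,\qquad\iint\sqrt{rr'}\,\lambda(d)\,ww'\le C\delta L .
\]
As $J\ge\frac12$, some $x_*$ satisfies $\int\sqrt r\,\lambda(|x-x_*|)w\le C\delta L$. The first bound in \eqref{eq:conc} now follows from \eqref{eq:elem} and $\lambda\le L$.

Let $w_c=w\one_{B(x_*,\sqrt\e)}$ and $w_o=w-w_c$. We have shown that
\begin{equation}\label{eq:wo}
\|w_o\|_*\le C\delta .
\end{equation}
Hence $M_0(w_c)$ and $M_2(w_c)$ are both $1+O(\delta)$, which forces $|r_*-1|\le C\delta$.

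Finally, let $h=\min\{|x-x_*|,1\}$. Then $\int h\psi w_c\le\sqrt\e E$, and $E(w_o)\le C\delta^2L$ by \eqref{eq:psi1}. We also have $h\psi_{w_c}\le C(1+r^2)$. For $|x-x_*|\le2\sqrt\e$ this follows from \eqref{eq:psi1}. For other $x$ it follows from \eqref{eq:Glog}, since $d\ge|x-x_*|/2$ on the support of $w_c$. Thus the left side of \eqref{eq:outer} is at most $C(\sqrt\e L+\delta^2L+\delta)\le C\delta^2L$.
\end{proof}

The hypotheses are conserved, so the lemma provides a point $x_*(t)$ at every time.

\subsection{The position of the ring}
Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\ell=K_0\delta$, where the universal constant $K_0$ is chosen below, and put
\begin{equation}\label{eq:phi}
\varphi:=r^2\phi(z)+\varphi_1,\qquad \varphi_1:=-\frac32(r-1)z\,\chi\Big(\frac{|(r-1,z)|}{\ell}\Big).
\end{equation}
We take $\delta_0$ so small, in terms of $K_0$, that $\ell\le\frac14$ and $\ell^2\le\delta$. We have $|\nabla^j\varphi_1|\le C\ell^{2-j}$ for $j=0,1,2$, with $C$ independent of $K_0$. In particular, the functions in \eqref{eq:k} satisfy
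\begin{equation}\label{eq:global}
|\theta|+|\nabla\theta|\le C,\qquad |k|\le C(1+r+r'),\qquad N|k|\le C(1+r^2)(1+r'^2).
\end{equation}
On $B((1,0),\ell)$ we have $\varphi=\gamma(r)z$ with $\gamma(r)=r^2-\frac32(r-1)$. There $\theta=\gamma/r^2$ and $v=(\gamma/r,-z\gamma'/r)$. Since $\gamma(1)=1$ and $\gamma'(1)=\frac12$,
\begin{equation}\label{eq:conformal}
\theta(1,0)=1,\qquad\nabla v(1,0)=-\tfrac12\,\mathrm{Id}.
\end{equation}
The coefficient $\frac32$ in \eqref{eq:phi} was chosen to make the last matrix a multiple of the identity.

\begin{lemma}\label{lem:Z}
For a suitable $K_0$, the equation $\Phi(t,y)=0$ has exactly one solution $y=Z(t)$ for each $t$. The function $Z$ is $C^1$, and $B(x_*(t),\delta)\subset B((1,Z(t)),\ell)$.
\end{lemma}

\begin{proof}
By \eqref{eq:wo} and $|\varphi_1|\le C\delta$, we have $\Phi(t,y)=\phi(z_*(t)-y)+O(\delta)$, with a constant independent of $K_0$. So zeros exist, and all of them satisfy $|y-z_*(t)|\le C_1\delta$ with $C_1$ independent of $K_0$. For $|y-z_*(t)|\le\frac12$,
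\[
-\partial_y\Phi=\int r^2\phi'(z-y)w+O(\ell)\ge1-C\delta-C\ell\ge\tfrac12 .
\]
Hence the zero is unique, and it is $C^1$ by the implicit function theorem. Since $|r_*-1|\le C\delta$, the inclusion holds once $K_0$ is large.
\end{proof}

\subsection{The speed}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemmas \ref{lem:conc} and \ref{lem:Z}. Fix $t$ and translate so that $Z(t)=0$. Differentiating $\Phi(t,Z(t))=0$ gives
\begin{equation}\label{eq:ode}
\dot Z\int\theta r^2w=\frac12\int\theta\psi w+\frac12\iint Nk\,ww'.
\end{equation}

\smallskip\noindent\textbf{Proof of (b).} Let $B=B(x_*,\sqrt\e)$ and $\theta_*=\theta(x_*)=1+O(\delta)$. On $B\times B$ we have $N=\frac1{2\pi}+O(\delta)$ by \eqref{eq:F}, and $k=\frac32+O(\delta)$ by \eqref{eq:conformal}. The complement of $B\times B$ is handled by \eqref{eq:wo} and \eqref{eq:global}. Hence
\[
\frac12\iint Nk\,ww'=\frac3{8\pi}+O(\delta).
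\]
Next, $|\theta-\theta_*|\le C\min\{|x-x_*|,1\}$, so \eqref{eq:outer} gives
\[
\int\theta\psi w=\theta_*E+O(\delta^2L).
\]
Finally, write $\theta=\phi'+\theta_1$. Then $|\theta_1|\le C\delta$, $|\nabla\theta_1|\le C$ and $\theta_1(x_*)=\theta_*-1$. By \eqref{eq:wo}, $P=1+O(\delta)$ and
\[
\int\theta r^2w=P+\theta_1(x_*)+O(\sqrt\e+\delta^2)=\theta_*P+O(\delta^2).
\]
Insert these three estimates in \eqref{eq:ode}. The factor $\theta_*$ cancels in the leading term. Since $E\le CL$ and $\delta\le\delta^2L$, we obtain (b).

\smallskip\noindent\textbf{Proof of (c).} The lower bound follows from $P\le1$. Lemma \ref{lem:conc} gives $2\pi E_*\le L+C$, so $D\le C\delta L$.

For the upper bound let $w_1=w\one_{\{|z|\le1\}}$ and $P_1=M_2(w_1)\le P$. By \eqref{eq:outer},
\[
E(w_1)\ge E-2\int_{|z|>1}\psi w\ge E-C\delta^2L.
\]
The maps $T_\alpha(r,z)=(\alpha r,\alpha^{-2}z)$ preserve $\nu$. Given $0<\beta<1$, choose $\alpha\ge1$ with $\alpha^2P_1+\beta^2(1-P_1)=1$. The map equal to $T_\alpha$ on $\{|z|\le1\}$ and to $T_\beta$ on $\{|z|>1\}$ is injective and preserves $\nu$. It therefore pushes $w\,dx$ forward to a competitor for $E_*$.

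Applied to both points of a pair, $T_\alpha$ multiplies $\sqrt{rr'}$ by $\alpha$ and does not increase $\sigma$. Since $F$ is positive and decreasing, $E_*\ge\alpha E(w_1)$. Letting $\beta\to0$ gives $E_*\ge P_1^{-1/2}E(w_1)$. Therefore
\[
\frac E{2P}\le\frac{E_*^2}{2E}+C\delta^2L=\frac E2+D+\frac{D^2}{2E}+C\delta^2L\le\frac E2+D+C\delta^2L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GJZ}]
We have $M_0=\mu+O(L^{-1})$ and $R=r_0+O(L^{-1})$. The normalized datum thus has energy $\frac L{2\pi}+O(1)$. It satisfies \eqref{eq:H} with $\e$ replaced by a fixed multiple of $\e$ and with $\delta=C/L$. Integrate (c) from $s$ to $t$, use (a), and undo the scaling.
\end{proof}

\section{Nearly radial cores}\label{sec:radial}

\subsection{Energy and shape}
We use \cite[Theorem 1.1]{YY} in the case of the planar logarithmic kernel. It states the following. Let $\rho$ be a bounded probability density on $\R^2$ whose symmetric decreasing rearrangement $\rho^*$ is supported in $B(0,R_*)$. Then, with a universal $c>0$,
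\begin{equation}\label{eq:YY}
I(\rho^*)-I(\rho)\ge\frac{c}{R_*^2\|\rho\|_{L^\infty}}\inf_{b\in\R^2}\|\rho-\rho^*(\cdot-b)\|_{L^1}^2 .
\end{equation}

We also need an elementary observation. Suppose that $\Xi$ is radially nonincreasing, bounded by $C\e^{-2}$ and supported in $B(0,C\e)$. Its superlevel sets are discs of radius at most $C\e$. By the layer cake formula,
\begin{equation}\label{eq:shift}
\text{moving the argument of $\Xi$ by at most $h\le C\e$ changes $\Xi$ by at most $Ch/\e$ in $L^1$.}
\end{equation}

\begin{lemma}\label{lem:compact}
Let $K\ge1$, and let $g$ be normalized, with $0\le g/r\le K\e^{-2}$ and with support in a disc of radius $K\e$. For small $\e$ there is a point $q$ within $C\e$ of this disc such that
\begin{equation}\label{eq:compact}
E(g)\le\Er(g)+C\e^2L-c\|g-\Xi_g(\cdot-q)\|_{L^1}^2 .
\end{equation}
Moreover, let $\Xi\le K\e^{-2}$ be a radially nonincreasing probability density supported in $B(0,K\e)$. Then both $g=r\,\Xi(\frac{r^2-1}2,z)$ and $g=r\,\Xi(r-1,z)$ satisfy
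\begin{equation}\label{eq:model}
2\pi E(g)=I(\Xi)+\log8-2+O(\e^2L).
\end{equation}
The constants depend only on $K$.
\end{lemma}

\begin{proof}
The normalization forces the disc to meet $\{r=1\}$. After a translation, $g$ is supported in $B((1,0),C\e)$. The map $y=Y(x):=(\frac{r^2-1}2,z)$ sends $\nu$ to Lebesgue measure. Define $\rho$ by $\rho(Y(x))=g(x)/r$. Then $\rho^*=\Xi_g=:\Xi$, $\int\rho=1$ and $\int y_1\rho=0$.

Put $s=\frac12(y_1+y_1')$ and $\omega=(y-y')/|y-y'|$. On the support,
\[
\sqrt{rr'}=1+s+O(\e^2),\qquad d^2=|y-y'|^2\big(1-2s\omega_1^2+O(\e^2)\big).
\]
By \eqref{eq:F},
\[
2\pi G=\log\frac8{|y-y'|}-2+s\Big(\log\frac8{|y-y'|}-1+\omega_1^2\Big)+O\Big(\e^2\log\frac1{|y-y'|}\Big).
\]
Since $\iint s\rho\rho'=0$, it follows that
\begin{equation}\label{eq:expand}
2\pi E(g)=I(\rho)+\log8-2+\mathcal J(\rho)+O(\e^2L),\qquad
\mathcal J(\rho):=\iint s\Big(\log\frac\e{|y-y'|}+\omega_1^2\Big)\rho\rho'.
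\end{equation}

Let $b$ minimize $\eta:=\|\rho-\Xi(\cdot-b)\|_{L^1}$. Then $\eta<2$, so the two supports overlap and $|b|\le C\e$. Hence
\[
|b_1|=\Big|\int y_1\big(\Xi(y-b)-\rho(y)\big)dy\Big|\le C\e\eta .
\]
Both densities are bounded by $K\e^{-2}$ and supported in $B(0,C\e)$, so $|\mathcal J(\rho)-\mathcal J(\Xi(\cdot-b))|\le C\e\eta$. Write $s=(s-b_1)+b_1$ and reflect through $b$ to get $|\mathcal J(\Xi(\cdot-b))|\le C|b_1|$. Now \eqref{eq:YY} and \eqref{eq:expand} give
\[
E(g)\le\Er(g)-c\eta^2+C\e\eta+C\e^2L\le\Er(g)-\tfrac c2\eta^2+C\e^2L.
\]
Let $q=Y^{-1}(b)$. On the supports, $Y(x)-b=x-q+O(\e^2)$ and $r=1+O(\e)$. So \eqref{eq:shift} gives $\|g-\Xi(\cdot-q)\|_{L^1}\le\eta+C\e$, and \eqref{eq:compact} follows.

For the first function in \eqref{eq:model}, use \eqref{eq:expand} with $\rho=\Xi$ and $\mathcal J(\Xi)=0$. For the second, put $s=\frac{r+r'}2-1$ and expand
\[
2\pi rr'G=(1+3s)\Big(\log\frac8d-2\Big)+s+O\Big(\e^2\log\frac1d\Big).
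\]
The terms containing $s$ integrate to zero by symmetry.
\end{proof}

We now remove the assumption on the diameter of the support.

\begin{proposition}\label{prop:shape}
Let $w$ be normalized and satisfy \eqref{eq:HA}. Then \eqref{eq:H} holds with $\delta=C/L$, and $E\le\Er+C\e^2L$. There are a point $q$ with $|q-x_*|\le C\e$ and a constant $K=K(A)\ge3$ such that
\begin{equation}\label{eq:shape}
\int_{|x-q|>K\e}(1+r^2)\lambda(|x-q|)\,w+\|w-\Xi(\cdot-q)\|_{L^1}^2\le C\Delta .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Xi$ is bounded by $\e^{-2}$ and supported in a disc of area $A\e^2$, so $2\pi\Er=L+O(1)$. Hence \eqref{eq:H} holds with $\delta=C/L$, and Lemma \ref{lem:conc} gives $2\pi E=L+O(1)$. Write $\lambda_*(x)=\lambda(|x-x_*|)$. By \eqref{eq:conc}, $\int(1+r^2)\lambda_*w\le C$. So we may fix $K_1=K_1(A)$ such that $B_1=B(x_*,K_1\e)$ satisfies
\[
\nu(B_1)\ge2A\e^2,\qquad\int_{B_1}\sqrt r\,w\ge\tfrac12 .
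\]

\smallskip\noindent\textbf{Step 1: bounds for $\Psi:=\psi-\frac E4r^2$.} Let $x\in B_1$ and $|x'-x_*|\le\frac12$. Then $\log\frac1d\ge L-\lambda_*(x')-C$. Moreover $r=1+O(L^{-1})$, and $\int_{B(x_*,1/2)}\sqrt{r'}w'\ge1-C/L$ by \eqref{eq:conc}. The lower bound in \eqref{eq:Glog} yields $2\pi\psi(x)\ge L-C$. Thus
\begin{equation}\label{eq:Psi1}
2\pi\Psi\ge\tfrac34L-C\qquad\text{on }B_1.
\end{equation}
For arbitrary $x$ and for $x'\in B_1$ we have $\lambda(d)\ge\lambda_*(x)-C$. So \eqref{eq:psi2} gives $2\pi\psi\le\sqrt r(L-\frac12\lambda_*)+C(1+r^2)$. By \eqref{eq:elem} and $\lambda_*\le L$,
\begin{equation}\label{eq:Psi2}
2\pi\Psi\le\tfrac34L-c(1+r^2)\lambda_*+C(1+r^2)\qquad\text{on }\HH.
\end{equation}

\smallskip\noindent\textbf{Step 2: moving the tail into the core.} Let $K_2>K_1$ be large. Until $K_2$ is fixed, only constants with a prime may depend on it. Put
\[
w_o=w\one_{\{|x-x_*|>K_2\e\}},\qquad\mathcal T=\int(1+r^2)\lambda_*w_o\le C,\qquad\text{so that}\quad\|w_o\|_*\le\frac{\mathcal T}{\log K_2}.
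\]
The set $B_1\cap\{w=0\}$ has $\nu$-measure at least $A\e^2$. We can therefore choose $\tilde w_o\ge0$, vanishing outside this set, with $\tilde w_o/r$ equimeasurable with $w_o/r$. Let $\tilde w=w-w_o+\tilde w_o$ and $\varrho^2=M_2(\tilde w)$. Then $|\varrho^2-1|\le C\|w_o\|_*$, so $\varrho\in[\frac12,2]$ for large $K_2$.

Since $E(\tilde w-w)\ge0$ and $M_0(\tilde w_o)=M_0(w_o)$, the bounds \eqref{eq:Psi1} and \eqref{eq:Psi2} give
\begin{equation}\label{eq:gain}
E(\tilde w)\ge E+\frac E2(\varrho^2-1)+2\int\Psi(\tilde w_o-w_o)\ge E+\frac E2(\varrho^2-1)+c\mathcal T-C\|w_o\|_* .
\end{equation}

\smallskip\noindent\textbf{Step 3: comparison.} The function $g(x)=\varrho^2\tilde w(\varrho x)$ is normalized and supported in a disc of radius $2K_2\e$. It satisfies
\[
E(\tilde w)=\varrho E(g),\qquad\Xi_g(y)=\varrho^3\Xi(\varrho^{3/2}y),\qquad\Er(g)=\Er+\frac3{4\pi}\log\varrho .
\]
Apply Lemma \ref{lem:compact} to $g$ and use $\varrho\le1+\frac12(\varrho^2-1)$. We find $q$ with $|q-x_*|\le C'\e$ such that
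\[
E(\tilde w)\le\Er+\frac{\Er}2(\varrho^2-1)+C\|w_o\|_*+C'\e^2L-c'\eta^2,\qquad
\eta:=\big\|\tilde w-\varrho\,\Xi(\sqrt\varrho\,(\cdot-q))\big\|_{L^1}.
\]
Combine this with \eqref{eq:gain} and $|\Er-E|\le C$:
\[
c\mathcal T-\frac{C\mathcal T}{\log K_2}+c'\eta^2\le\Er-E+C'\e^2L .
\]
Fix $K_2$ so that the second term is at most half of the first. This proves $E\le\Er+C\e^2L$ and $\mathcal T+\eta^2\le C\Delta$. By \eqref{eq:shift},
\[
\|w-\Xi(\cdot-q)\|_{L^1}\le\eta+2\|w_o\|_*+C|\varrho-1|\le\eta+C\mathcal T\le C\Delta^{1/2}.
\]
For large $K$, the inequality $|x-q|>K\e$ implies $|x-x_*|>K_2\e$ and $\lambda(|x-q|)\le2\lambda_*(x)$. This gives \eqref{eq:shape}.
\end{proof}

\subsection{Proof of the Kelvin--Hicks formula}
\begin{proof}[Proof of Theorem \ref{thm:radial}]
Every competitor for $E_*$ has the same $\Xi$. It either has energy below $\Er-A$ or satisfies \eqref{eq:HA}. So $E_*\le\Er+C\e^2L$ by Proposition \ref{prop:shape}. The first function in \eqref{eq:model} is a competitor, which gives the lower bound on $E_*$.

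Fix $t$, translate so that $Z(t)=0$, and apply Proposition \ref{prop:shape} to $w(\cdot,t)$. Let $B=B(q,K\e)$ and $h=\Xi(\cdot-q)$, increasing $K$ so that $h$ is supported in $B$. By Lemma \ref{lem:Z}, $\varphi=\gamma(r)z$ on $B$. The function $s/\log(s/\e)$ is increasing on $[3\e,1]$, so $\min\{s,1\}\le\lambda(s)/L$ for $s\ge3\e$. Hence \eqref{eq:shape} gives
\begin{equation}\label{eq:tails}
\int_{B^c}(1+r^2)w\le C\Delta,\qquad\int_{B^c}\min\{|x-q|,1\}(1+r^2)w\le\frac{C\Delta}L,\qquad\|w-h\|_{L^1}\le C\Delta^{1/2}.
\end{equation}

\smallskip\noindent\textbf{The centre.} Let $\zeta$ be either $r^2-1$ or $\varphi$. Then $\int\zeta w=0$ and $|\zeta(x)-\zeta(q)|\le C\min\{|x-q|,1\}(1+r^2)$. On $B$ we have $\zeta(x)-\zeta(q)=\nabla\zeta(q)\cdot(x-q)+O(\e^2)$, and $\int(x-q)h=0$. Therefore
\[
|\zeta(q)|=\Big|\int(\zeta-\zeta(q))w\Big|\le C\big(\e\Delta^{1/2}+\e^2+\Delta/L\big).
\]
Writing $q=(r_q,z_q)$, the two values of $\zeta(q)$ are $r_q^2-1$ and $\gamma(r_q)z_q$. Since $\e^2\le\Delta\le C$,
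\begin{equation}\label{eq:centre}
|q-(1,0)|\le C\big(\e\Delta^{1/2}+\Delta/L\big)\le C\min\{\Delta,L^{-1}\}.
\end{equation}

\smallskip\noindent\textbf{The speed.} Since $\int(\psi-Er^2)w=0$, equation \eqref{eq:ode} can be written as
\[
(\dot Z-V)\int\theta r^2w=\frac12\iint(\mathcal K_1+\mathcal K_2)\,ww',
\]
where
\[
\mathcal K_1=(\theta(x)-\theta(q))(G-Er^2),\qquad\mathcal K_2=Nk-\frac3{4\pi}\theta(x)r^2 .
\]
As $\int\theta r^2w\ge\frac12$, it suffices to bound the double integral by $C\Delta$.

Consider first the complement of $B\times B$. There $\mathcal K_2$ contributes $O(\Delta)$, by \eqref{eq:global} and \eqref{eq:tails}. For $\mathcal K_1$ we use $\psi\le CL(1+r^2)$ and $|\theta-\theta(q)|\le C\min\{|x-q|,1\}$. The region $x\notin B$ contributes $O(L\cdot\Delta/L)$, and the region $x\in B$, $x'\notin B$ contributes $O(\e L\Delta)$.

On $B\times B$, \eqref{eq:F} gives
\[
G-Er^2=\frac{r_q}{2\pi}\log\frac\e d+\kappa+O\Big(\e\log\frac1d\Big),\qquad
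\kappa:=\frac{r_q}{2\pi}\Big(\log\frac{8r_q}\e-2\Big)-Er_q^2 .
\]
Here $\kappa=O(1)$, because $r_q=1+O(L^{-1})$ and $2\pi E=L+O(1)$. Thus
\[
\mathcal K_1=\nabla\theta(q)\cdot(x-q)\Big(\frac{r_q}{2\pi}\log\frac\e d+\kappa\Big)+O\Big(\e^2\log\frac1d\Big).
\]
Also, with $\omega=(x-x')/d$, we have $\mathcal K_2=\mathcal H(x,x',\omega)+O(\e^2L)$, where
\[
\mathcal H(x,x',\omega):=\frac{\sqrt{rr'}}{2\pi}\Big(\theta(x)-\int_0^1\omega\cdot\nabla v(x'+s(x-x'))\,\omega\,ds\Big)-\frac3{4\pi}\theta(x)r^2
\]
is computed from the polynomial $\gamma(r)z$. The function $\mathcal H$ is smooth and even in $\omega$. By \eqref{eq:conformal} it vanishes at $x=x'=(1,0)$ for every unit vector $\omega$. So $\mathcal H(q,q,\omega)=O(\Delta)$ by \eqref{eq:centre}. Expanding in $(x,x')$ about $(q,q)$, we conclude that
\[
\mathcal K_1+\mathcal K_2=\mathcal K_{\mathrm{odd}}+O\Big(\Delta+\e^2\log\frac1d\Big)\qquad\text{on }B\times B .
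\]
Here $\mathcal K_{\mathrm{odd}}$ changes sign under $(x,x')\mapsto(2q-x,2q-x')$, and $|\mathcal K_{\mathrm{odd}}|\le C\e(1+|\log(d/\e)|)$.

Since $w,h\le C\e^{-2}$ on $B$, the remainder contributes $O(\Delta+\e^2L)$. Since $\iint\mathcal K_{\mathrm{odd}}hh'=0$,
\[
\Big|\iint_{B\times B}\mathcal K_{\mathrm{odd}}\,ww'\Big|\le C\e\|w-h\|_{L^1}\le C\e\Delta^{1/2}\le C\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KH}]
By scaling we may take $\mu=r_0=1$. A disc centred on $\{r=1\}$ has $\nu$-measure equal to its area. Hence $M_0=1$, $M_2=1+O(\e^2)$, and the radial rearrangement of $w_0/r$ is $\Xi=\e^{-2}f(\cdot/\e)$. By \eqref{eq:model},
\[
2\pi E=\log\frac8\e-2+I(f)+O(\e^2L).
\]
Normalization is a dilation by $1+O(\e^2)$. It changes $E$, $I(\Xi)$ and the speed by $O(\e^2L)$, and by \eqref{eq:shift} it changes $w_0$ by $O(\e)$ in $L^1$. So Theorem \ref{thm:radial} applies, with $\e$ replaced by a fixed multiple and with $\Delta\le C\e^2L$. The value $V=\frac E2+\frac3{8\pi}$ is the asserted speed. Finally $|q-(1,Z)|\le C\e^2L^{1/2}$, and the $L^1$ estimate follows from \eqref{eq:shift}.
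\end{proof}

\section{The range of speeds}\label{sec:range}

\subsection{Maximal energy and flux of impulse}
For $m,p\in[\frac12,2]$ put
\[
\mathcal E_a(m,p):=m^{3/2}p^{1/2}\,\EK\big(a\,m^{5/4}p^{-3/4}\big).
\]
For small $a$, both partial derivatives of $\mathcal E_a$ lie between $c|\log a|$ and $C|\log a|$.

\begin{lemma}\label{lem:patch}
Let $a$ be small, $0\le g\le r/(\pi a^2)$, $M_0(g)=m$ and $M_2(g)=p$, with $m,p\in[\frac12,2]$. Then
\[
E(g)\le\mathcal E_a(m,p)+Ca^2|\log a| .
\]
If $g=r\one_B/(\pi a^2)$ for a disc $B\subset\HH$, then $E(g)=\mathcal E_a(m,p)+O(a^2|\log a|)$.
\end{lemma}

\begin{proof}
Suppose first that $g/r\in\{0,1/(\pi a^2)\}$. After normalization, $g$ is a patch of the same kind with $a$ replaced by $a'=am^{5/4}p^{-3/4}$, and $\Er=\EK(a')$. Either its energy is below $\Er-\pi$, or Proposition \ref{prop:shape} applies with $\e=a'$ and $A=\pi$. The bound follows in both cases.

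For general $g$, monotone convergence reduces the claim to compact support in $\HH$. Such a $g$ is a weak-$*$ limit of patches supported in a fixed compact set, and $M_0$, $M_2$ and $E$ converge along the sequence.

For a disc with centre $(r_1,z_1)$ and radius $a_1$ we have
\begin{equation}\label{eq:disc}
m=r_1a_1^2/a^2,\qquad p=m\big(r_1^2+\tfrac34a_1^2\big).
\end{equation}
By \eqref{eq:model} and scaling, $E(g)=m^2r_1\EK(a_1/r_1)+O(a^2|\log a|)$. Substituting \eqref{eq:disc} gives the last claim.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\Theta(z)=\frac12+\frac1\pi\arctan z$ and $y\in C^1(\R)$. A solution with normalized admissible datum satisfies
\[
\frac d{dt}\int\Theta(z-y)\,r^2w\le\int\Theta'(z-y)\big(C\psi+Cr^2-\dot y\,r^2\big)w .
\]
\end{lemma}

\begin{proof}
Translate so that $y=0$ at the given time, and apply Lemma \ref{lem:virial} to $\varphi=r^2\Theta$. Then $\theta=\Theta'$ and $v=(r\Theta',-2\Theta)$. We have $|\Theta''|\le\Theta'$, and $\Theta'(z'')\le2(1+|z-z'|^2)\Theta'(z)$ for $z''$ between $z$ and $z'$. Hence $|k|\le C(1+d_+^3)\Theta'(z)$. By \eqref{eq:NG}, $N|k|\le C(G+r^2r'^2)\Theta'(z)$. Now integrate in $x'$ and use $M_2=1$.
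\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
Every datum in $\mathcal A$ satisfies \eqref{eq:H} with $\delta=C/L$. Lemma \ref{lem:patch} gives $D\le D_0+C\e^2L$. Part (a) now follows from Theorem \ref{thm:main}(c).

For (b) we may assume $\tau\ge L^{-1}$. Define $a$ by $\EK(a)=E_0+\tau$, so that $\e\le a\le C\e$.

\smallskip\noindent\textbf{Step 1: the datum.} Let $H=\e^{-2}$ and $0\le S\le4\pi(A+1)/L$. Set
\[
w_0=\frac r{\pi a^2}\big(\one_{B_1}+\one_{B_2}\big).
\]
The disc $B_2$ has centre $(\e^{-1},-2H)$, and its radius is chosen so that it carries impulse $S$. Its circulation $s$ is then at most $\e^2$. The disc $B_1$ has centre $(r_1,0)$ with $r_1$ near $1$, and it is determined by \eqref{eq:disc} with $(m,p)=(1-s,1-S)$. Thus $w_0$ is normalized and depends continuously on $S$.

By \eqref{eq:NG},
\begin{equation}\label{eq:far}
G(x,x')\le C\min\{1,r^2\}\qquad\text{if }r'\le2\text{ and }d\ge\tfrac14 .
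\end{equation}
So the interaction energy of the two discs is $O(\e^2)$. By \eqref{eq:Eg}, the energy of $B_2$ is also $O(\e^2)$. Lemma \ref{lem:patch} gives
\begin{equation}\label{eq:E0}
E(w_0)=\mathcal E_a(1,1-S)+O(\e^2L)=E_0+\tau-\frac{LS}{4\pi}+O(L^{-1}).
\end{equation}
At $S=0$ the first equality gives $E(w_0)=E_0+\tau+O(\e^2L)>E_0$. At $S=4\pi(A+1)/L$ the second gives $E(w_0)<E_0$. We fix $S$ with $E(w_0)=E_0$. Then $w_0\in\mathcal A$ and
\begin{equation}\label{eq:S}
\frac{LS}{4\pi}=\tau+O(L^{-1}).
\end{equation}
Theorem \ref{thm:radial}, with a larger $A$, gives $E_*=\EK(a)+O(\e^2L)$. Hence $D=\tau+O(\e^2L)$.

\smallskip\noindent\textbf{Step 2: the bootstrap hypothesis.} Put
\[
y(t)=\frac{Lt}{8\pi}-H,\qquad Q(t)=\int\Theta(z-y(t))\,r^2w(x,t)\,dx .
\]
The disc $B_2$ lies at distance about $H$ behind $y(0)$, so $Q(0)\le1-S+C/H$. We have $|Z(0)|\le1$, and $\dot Z\ge L/(5\pi)$ by part (a). Therefore
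\begin{equation}\label{eq:gap}
Z(t)-y(t)\ge c(H+Lt)\qquad(t\ge0).
\end{equation}
Suppose that $Q\le1-S+\e$ on $[0,T]$, and let $t\in[0,T]$. Let $B_t=B((1,Z(t)),\frac12)$, and put
\[
w_1=w\one_{B_t},\qquad w_2=w-w_1,\qquad m=M_0(w_1),\qquad p=M_2(w_1).
\]
By \eqref{eq:wo}, $\|w_2\|_*\le C/L$. By \eqref{eq:gap}, $\Theta(z-y)\ge1-C/H$ for $|z-Z|\le2$. Hence
\begin{equation}\label{eq:pP}
p\le P(t)\le1-S+2\e .
\end{equation}

\smallskip\noindent\textbf{Step 3: the circulation outside $B_t$ is $O(\e)$.} We first claim that
\begin{equation}\label{eq:psiw1}
\psi_{w_1}\le C\min\{1,r^2\}\qquad\text{outside }B_t .
\end{equation}
Fix $x\notin B_t$. Points with $d\ge\frac14$ are covered by \eqref{eq:far}. Points of $B_t$ with $d<\frac14$ exist only if $\frac14\le r\le2$, and they lie outside $B(x_*,\sqrt\e)$. By \eqref{eq:wo} and \eqref{eq:psi1} they contribute at most $C$. This proves \eqref{eq:psiw1}.

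By \eqref{eq:Eg} and $\|w_2\|_*\le C/L$, we have $E(w_2)\le C(1-m)+C\e^2$. Conservation of energy, \eqref{eq:psiw1} and \eqref{eq:E0} give
\[
E(w_1)=E_0-2\int\psi_{w_1}w_2-E(w_2)\ge\mathcal E_a(1,1-S)-C(1-m)-C\e^2L .
\]
On the other hand, Lemma \ref{lem:patch}, \eqref{eq:pP} and the bounds on the derivatives of $\mathcal E_a$ give
\[
E(w_1)\le\mathcal E_a(1,1-S)+C\e L-cL(1-m)-cL(1-S+2\e-p).
\]
Since $L$ is large, we conclude that
\begin{equation}\label{eq:mp}
1-m\le C\e,\qquad p\ge1-S-C\e .
\end{equation}

\smallskip\noindent\textbf{Step 4: closing the bootstrap.} By \eqref{eq:mp} and \eqref{eq:axis}, $\psi_{w_2}\le Cr^2$. With \eqref{eq:psiw1} this gives $\psi\le Cr^2$ outside $B_t$. Since $\dot y=L/(8\pi)$, the integrand in Lemma \ref{lem:flux} is nonpositive outside $B_t$. Inside $B_t$ we use \eqref{eq:gap} and $\int\psi w=E_0\le CL$, and obtain
\[
\dot Q(t)\le\frac{CL}{(H+Lt)^2}.
\]
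Hence $Q\le1-S+C/H\le1-S+\e/2$ on $[0,T]$. By continuity, the bootstrap hypothesis holds for all $t\ge0$.

Now \eqref{eq:pP} and \eqref{eq:mp} give $P(t)=1-S+O(\e)$ for all $t\ge0$. By Theorem \ref{thm:main}(b) and \eqref{eq:S},
\[
\dot Z(t)=\frac{E_0}{2(1-S)}+\frac3{8\pi}+O(L^{-1})=V_0+\frac{LS}{4\pi}+O(L^{-1})=V_0+\tau+O(L^{-1}).
\]
This completes the proof.\qed

\section{Open problems}\label{sec:open}

\noindent\textbf{Problem 1. Non-radial blobs.} Take the datum of Corollary \ref{cor:KH} with $\mu=r_0=1$, but let $f$ be any bounded, compactly supported probability density. Theorems \ref{thm:main} and \ref{thm:radial} show that, up to $O(L^{-1})$, the speed is never below \eqref{eq:KH} and exceeds it by at most $\frac1{2\pi}(I(f^*)-I(f))$. We have not been able to decide whether \eqref{eq:KH} itself holds for all time with error $o(1)$. By Theorem \ref{thm:main}(b), the question is whether such a blob can ever lose an impulse of order $L^{-1}$.

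\medskip\noindent\textbf{Problem 2. A terminal speed.} Under the hypotheses of Corollary \ref{cor:GJZ}, does $z_*(t)/t$ converge as $t\to\infty$, at least up to an error that vanishes with $\e$? The monotonicity argument of Section \ref{sec:range} requires the circulation outside the ring to be much smaller than the general bound $O(L^{-1})$.

\appendix
\section{Kernel estimates}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Formula \eqref{eq:grad} follows from $\nabla_x\sigma=\sigma\big(2(x-x')/d^2-\mathbf e_r/r\big)$. By \eqref{eq:F} and the positivity of $F$,
\[
-\sigma F'(\sigma)\le C(4+\sigma)^{-3/2}\le CF(\sigma),\qquad F(\sigma)\le C(4+\sigma)^{-5/4}\sigma^{-1/4}.
\]
Since $4+\sigma=d_+^2/(rr')$, this gives \eqref{eq:NG}. Finally,
\[
\tfrac12\log\tfrac1\sigma-C\le F(\sigma)\le\tfrac12\log_+\tfrac1\sigma+C,\qquad
\tfrac12\log_+\tfrac1\sigma\le\log_+\tfrac1d+\sqrt{rr'},
\]
which gives \eqref{eq:Glog}.
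\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
For $0<\rho\le1$ we have $\log_+\frac1d=\min\{\log_+\frac1d,\log\frac1\rho\}+\log_+\frac\rho d$. The pointwise bound on $g$ gives
\[
\sqrt r\int\sqrt{r'}\,\log_+\frac\rho d\;g'\,dx'\le C(1+r^2)\frac{\rho^2}{\e^2}.
\]
Insert this in \eqref{eq:Glog}. The choice $\rho=\e$ gives \eqref{eq:psi2}. The choice $\rho=\e^2$ gives
\[
\psi_g\le CL\sqrt r\int\sqrt{r'}g'+Cr\int r'g'+C\e^2(1+r^2).
\]
This implies \eqref{eq:psi1}. It also implies \eqref{eq:Eg}, because $\int\sqrt r\,g\le m^{3/4}p^{1/4}$ and $\int rg\le(mp)^{1/2}$.

For \eqref{eq:axis}, note that $G\le Cr^2(d_+d)^{-1/2}$ by \eqref{eq:NG}, and let $\rho=\e^2/(r+\e)\le\e$. If $d\ge\rho$, then $d_+d\ge\max\{r,\rho\}\rho\ge\e^2/4$. This region therefore contributes at most $Cr^2m/\e$. If $d\le\rho$, then $g'd_+^{-1/2}\le\e^{-2}(r+\e)^{1/2}$. This region contributes at most
\[
Cr^2\e^{-2}(r+\e)^{1/2}\rho^{3/2}=Cr^2\frac\e{r+\e}\le Cr^2 .\qedhere
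\]
\end{proof}

\end{document}
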